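\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The attractive log gas at the critical temperature]{On the critical temperature problem for the attractive log gas on flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at the critical inverse temperature $\beta=2d$, the mean-field equation of the attractive logarithmic gas is globally solvable on every flat torus of dimension $d\ge2$, with no symmetry or smallness assumption on the data. On the cubic torus, all solutions are bounded if and only if $d\le10$. For $d\ge11$, an open set of solutions collapses to a Dirac mass in infinite time, at an exponential rate. On a general torus of dimension $d\ge3$, the sign of an Epstein zeta value separates the two behaviors. In dimension two, the periodic Keller--Segel system with mass $8\pi$ has only bounded solutions.
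\end{abstract}

\maketitle

\section{Introduction}

We study the mean-field equation of the attractive logarithmic gas
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\beta\nabla\cdot(u\nabla v), & x\in\T,\ t>0,\\
v=g*u, & x\in\T,\ t>0,\\
u(\cdot,0)=u_0, & x\in\T,
\end{cases}
\end{equation}
on a flat torus $\T=\R^d/\Lambda$ of volume one, where $d\ge2$. The unknown $u$ is a probability density, $\beta>0$ is the inverse temperature, and $g$ is the mean-zero solution of
\[
(-\Delta)^{d/2}g=\tfrac12\Gamma(d/2)(4\pi)^{d/2}(\delta_0-1).
\]
With this normalization, $R(x):=g(x)+\log|x|$ is smooth and even near the origin. For $d=2$, the problem \eqref{sys} is the periodic form of the Keller--Segel model of J\"ager and Luckhaus \cite{JL}, with total mass $2\pi\beta$. The free energy is bounded from below exactly when $\beta\le2d$. Our subject is the critical value $\beta=2d$, which in dimension two is the mass $8\pi$.

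Calvez, Perthame and Sharifi tabar \cite{CPS} identified the threshold $2d$ on $\R^d$. The theory on the cubic torus $\R^d/\Z^d$ is due to Chodron de Courcel, Rosenzweig and Serfaty \cite{CRS}, who proved that
\begin{itemize}
\item for $\beta<2d$, every solution is global and approaches equilibrium;
\item the uniform state is stable for $\beta<\beta_s:=2\pi^{d/2}/\Gamma(d/2)$ and unstable for $\beta>\beta_s$.
\end{itemize}
Their global theory rests on the coercivity of the free energy, which is lost at $\beta=2d$. On the static side, Delgadino, Gvalani and Rosenzweig \cite{DGR} bound the partition function on compact ranges of $\beta$ below the threshold for global minimality of the uniform state. They also report forthcoming work of Lei and Rosenzweig, according to which this threshold equals $2d$ exactly for $2\le d\le10$.

The critical dynamics has been studied mainly for planar Keller--Segel systems. On $\R^2$, solutions of mass $8\pi$ are global \cite{Wei}, and those with finite second moment concentrate in infinite time \cite{BCM}, at a universal rate found by Buseghin and Collot \cite{BC}. In a bounded domain with Neumann conditions, solutions with the critical mass $4\pi$ are global \cite{OSS,Hor}, and Choi and Seo \cite{CS} showed that on a disk they are generically unbounded. In contrast, Mao, Liu and Li \cite{MLL} proved that radial solutions of mass $8\pi$ on a disk are bounded and converge to a constant. As far as we know, boundedness for \eqref{sys} at $\beta=2d$ has been open in every dimension $d\ge2$, and for $d\ge3$ so has global existence.

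We show that the answer is governed by the number
\begin{equation}\label{m}
\m:=-\Delta R(0).
\end{equation}
It equals $-2\pi$ if $d=2$. If $d\ge3$, it equals $(d-2)Z_\Lambda(1)$, where $Z_\Lambda$ is the analytic continuation of the Epstein zeta function $\sum_{n\in\Lambda\setminus\{0\}}|n|^{-2s}$. Let $\Pc$ be the set of continuous probability densities on $\T$, with the uniform topology.

\begin{theorem}\label{thm1}
Let $d\ge2$ and $\beta=2d$. For every $u_0\in\Pc$, the classical solution of \eqref{sys} is global. Moreover:
\begin{enumerate}
\item[(i)] If $\m<0$, then for each $\kappa\in(0,2|\m|)$,
\[
\|u(\cdot,t)\|_{L^\infty}\le\max\{C_*,\,Ce^{-d\kappa t}\}\quad\text{for all }t\ge0,
\]
where $C=C(\Lambda,\kappa,\|u_0\|_{L^\infty})$, and $C_*=C_*(\Lambda,\kappa)$ does not depend on $u_0$.
\item[(ii)] If $\m\ge0$, then $\limsup_{t\to\infty}t^{-1}\log\|u(\cdot,t)\|_{L^\infty}\le4d^2\m$.
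\item[(iii)] If $\m>0$, there are $c>0$ and a nonempty open set $\mathcal O\subset\Pc$ such that for each $u_0\in\mathcal O$,
\[
\|u(\cdot,t)\|_{L^\infty}\ge ce^{ct}\quad\text{for all }t\ge0,
\]
and $u(\cdot,t)$ converges weakly to a Dirac mass as $t\to\infty$.
\end{enumerate}
\end{theorem}

On the torus considered in \cite{CRS}, this gives a complete alternative.

\begin{theorem}\label{thm2}
Let $\Lambda=\Z^d$ and $\beta=2d$. If $2\le d\le10$, then $\m<0$, and every solution of \eqref{sys} is global and bounded. If $d\ge11$, then $\m>0$, every solution is global, and an open set of solutions blows up in infinite time.
\end{theorem}

\begin{corollary}\label{cor}
On every flat two-torus, all solutions of \eqref{sys} with $\beta=4$ are bounded. If the first positive eigenvalue of $-\Delta$ satisfies $\lambda_1\ge8\pi$, they converge to $1$ in $C^2(\T)$. On the square torus the convergence is exponential.
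\end{corollary}

\begin{remark}
The upper bounds come from a comparison argument for the mass of the superlevel sets of $u$. Symmetrization was applied to chemotaxis by D\'iaz and Nagai \cite{DN}, and to more general attractive kernels on $\R^d$ by Kim and Yao \cite{KY}. Supersolutions that perturb the mass functions of Euclidean steady states were used for the radial problem on a disk in \cite{MLL}. On a torus the Riesz rearrangement inequality is not available. We replace it by Lemma~\ref{le:nonlocal}, which is accurate enough to detect $\m$. The blow-up proof combines the symmetrized moment identity of Senba and Suzuki \cite{SS} with the classification of optimizers of the logarithmic Hardy--Littlewood--Sobolev inequality. For stationary mean-field equations on surfaces, sign conditions of a similar kind go back to \cite{DJLW,CL}.
\end{remark}

\begin{remark}
Collapse is not confined to high dimensions. For every $d\ge3$, we have $\m>0$ whenever $\Lambda$ contains a nonzero vector of length at most $1/3$; see Section~\ref{sec:sign}. We do not decide boundedness on the exceptional tori with $\m=0$, where (ii) gives only subexponential growth. Nor do we identify the limits of bounded solutions when $d\ge3$.
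\end{remark}

Section~\ref{sec:pre} collects the tools. Global existence and the upper bounds are proved in Section~\ref{sec:upper}, and infinite-time blow-up in Section~\ref{sec:blow}. In Section~\ref{sec:sign} we compute the sign of $\m$ and deduce the results above.

\section{Preliminaries}\label{sec:pre}

From now on $\beta=2d$. Since $\nabla g\in L^1(\T)$, we have $\|\nabla v\|_{L^\infty}\le C\|u\|_{L^\infty}$. The usual contraction argument, parabolic regularity and the strong maximum principle therefore give the following local theory; compare \cite{CRS}.

\begin{proposition}\label{prop:local}
For $u_0\in\Pc$ there are $T_{\max}\in(0,\infty]$ and a unique classical solution $u\in C^0([0,T_{\max});\Pc)$ of \eqref{sys}. It is smooth and positive for $t>0$, and it is unbounded if $T_{\max}<\infty$. The free energy
\[
\F(u):=\int_\T u\log u-d\iint_{\T\times\T}g(x-y)u(x)u(y)
\]
satisfies $\frac{\mathrm d}{\mathrm dt}\F(u)=-\int_\T u|\nabla(\log u-2dv)|^2$.
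\end{proposition}

Let $q_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$, and let $p_t=\sum_{n\in\Lambda}q_t(\cdot+n)$ be the heat kernel of $\T$. For functions on $\R^d$, put
\[
Hf:=\Delta(\log|\cdot|*f)=
\begin{cases}2\pi f,&d=2,\\ (d-2)|\cdot|^{-2}*f,&d\ge3.\end{cases}
\]
If $d=2$, then $-\Delta g=2\pi(\delta_0-1)$, so $\m=-2\pi$. If $d\ge3$ and $b_d:=\frac14(d-2)(4\pi)^{d/2}$, then
\begin{equation}\label{subord}
-\Delta g=b_d\int_0^\infty t^{\frac d2-2}(p_t-1)\dd t,\qquad
\frac{d-2}{|x|^2}=b_d\int_0^\infty t^{\frac d2-2}q_t(x)\dd t.
\end{equation}
The first identity is checked on Fourier coefficients. Subtracting the two and letting $x\to0$, we get
\begin{equation}\label{mheat}
\m=b_d\int_0^\infty t^{\frac d2-2}e(t)\dd t,\qquad e(t):=p_t(0)-q_t(0)-1\ge-1.
\end{equation}

For $\lambda>0$, define the probability density
\[
U_\lambda(x):=\frac{a_d\lambda^d}{(\lambda^2+|x|^2)^d},\qquad x\in\R^d,
\]
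where $a_d$ is the normalizing constant. We use the sharp logarithmic Hardy--Littlewood--Sobolev inequality in the following form.

\begin{lemma}[\cite{CaLo,Be}]\label{le:HLS}
Let $f$ be a probability density on $\R^d$ such that $f\log f$ and $f\log(1+|x|^2)$ are integrable. Then
\[
\E(f):=\int f\log f+d\iint\log|x-y|\,f(x)f(y)\ge\E_0:=\E(U_1),
\]
with equality if and only if $f$ is a translate of some $U_\lambda$.
\end{lemma}

The functional $\E$ is invariant under mass-preserving dilations. Its Euler--Lagrange equation reads
\begin{equation}\label{EL}
\nabla(\log|\cdot|*U_\lambda)=\frac{x}{\lambda^2+|x|^2}=-\frac1{2d}\nabla\log U_\lambda.
\end{equation}

We write $B_r$ for the ball of radius $r$ about the origin, $B(s)$ for the one of volume $s$, and $I(s)$ for the perimeter of $B(s)$ in $\R^d$. Thus $I(s)=ds/r$ if $B(s)=B_r$. In a flat torus, isoperimetric regions of small volume are round balls \cite{MJ,Mo}. Hence there is $s_0\in(0,1)$ such that
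\begin{equation}\label{iso}
\operatorname{Per}(E)\ge I(|E|)\quad\text{for all measurable }E\subset\T\text{ with }|E|\le s_0.
\end{equation}

The mass distribution function of $f\in C^0(\T)$ is
\[
M_f(s):=\max_{|E|=s}\int_Ef=\int_0^sf^*(\tau)\dd\tau\quad\text{for }s\in[0,1].
\]
Here $f^*$ is the decreasing rearrangement of $f$, which is continuous because $\T$ is connected. The next lemma is a pointwise version of the classical argument of parabolic symmetrization \cite{Ba}.

\begin{lemma}\label{le:contact}
Let $f\in C^0(\T\times[0,T])\cap C^{2,1}(\T\times(0,T])$ and $0<s_1\le s_0$. Let $W\in C^0([0,s_1]\times[0,T])$. For $t>0$ and $0<s<s_1$, assume that $W$ is $C^2$ in $s$, that $W_{ss}<0$, and that the left derivative $\partial_t^-W$ exists. Suppose that $M_{f(\cdot,t)}(s)<W(s,t)$ holds when $t=0$, when $s=0$ and when $s=s_1$, but not everywhere.

Then there is $(s,t)\in(0,s_1)\times(0,T]$ such that $M_{f(\cdot,t)}\le W(\cdot,t)$ on $[0,s_1]$, and the set $E:=\{f(\cdot,t)>W_s(s,t)\}$ satisfies, at this point,
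\[
|E|=s,\qquad \int_Ef=W,\qquad \int_Ef_t\ge\partial_t^-W,\qquad \int_E\Delta f\le I(s)^2W_{ss}.
\]
\end{lemma}

\begin{proof}
Let $t$ be the first time of contact and $s$ a contact point. We suppress $t$ and put $c=W_s(s)$ and $q=-W_{ss}(s)>0$. Then $f^*(s)=c$. Since $M_f\le W$ and $W$ lies strictly below its tangent at $s$, the function $f^*$ takes the value $c$ only at $s$. Consequently $|\{f=c\}|=0$, $|E|=s$ and $\int_Ef=W(s)$, and $\mu(y):=|\{f>y\}|$ is continuous at $c$. At earlier times $\int_Ef\le M_f(s)<W(s)$, which gives the inequality for $\int_Ef_t$.

Put $P(y):=\int_\T(f-y)_+=M_f(\mu(y))-y\mu(y)$. As $h\searrow0$, the numbers $\tau_\pm:=\mu(c\pm h)-s$ tend to zero. Taylor expansion of $W$ gives
\[
P(c\pm h)-P(c)\le-\Big(\frac q2+o(1)\Big)\tau_\pm^2\mp h\tau_\pm\mp hs\le\frac{h^2}{2q}(1+o(1))\mp hs.
\]
For $\omega_h(y):=(h-|y-c|)_+$, it follows that
\[
\int_\T\omega_h(f)=P(c+h)-2P(c)+P(c-h)\le\frac{h^2}{q}(1+o(1)).
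\]
By the coarea formula and \eqref{iso},
\[
\int_\T\omega_h(f)|\nabla f|\ge\int_\R\omega_h(y)I(\mu(y))\dd y=h^2(I(s)+o(1)).
\]
Finally, $h^{-2}\int_{-\infty}^{f}\omega_h\to\mathbf 1_E$ boundedly and almost everywhere. An integration by parts thus yields
\[
\int_\T\omega_h(f)|\nabla f|^2=h^2\Big(-\int_E\Delta f+o(1)\Big).
\]
The Cauchy--Schwarz inequality now gives $qI(s)^2\le-\int_E\Delta f$.
\end{proof}

\section{Global existence and boundedness}\label{sec:upper}

The purpose of this section is to prove the upper bounds.

\begin{proposition}\label{prop:upper}
For every $u_0\in\Pc$ we have $T_{\max}=\infty$, and assertions \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm1} hold.
\end{proposition}

We first compare the attraction on $\T$ with the attraction on $\R^d$. The constant $\m$ appears as the leading correction.

\begin{lemma}\label{le:nonlocal}
There is $C_1=C_1(\Lambda)$ with the following property. Let $\eps\ge0$, and let $\delta\in(0,1)$ satisfy $s_\delta:=|B_\delta|\le s_0$. Let $F\ge0$ be a bounded, radially nonincreasing function on $\R^d$ that vanishes outside $B_\delta$ and has $\int F\ge1$. Suppose that $u\in\Pc$ is smooth and
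\begin{equation}\label{dom}
M_u(s)\le\int_{B(s)}F+\eps\quad\text{for all }s\in[0,s_\delta].
\end{equation}
Then every measurable $E\subset\T$ with $|E|=s\le s_\delta$ satisfies
\[
-\int_E\Delta(g*u)\le\int_{B(s)}HF+(\m+C_1\delta^{1/4})s+C_1\eps.
\]
\end{lemma}

\begin{proof}
For $d=2$, the left side is $2\pi(\int_Eu-s)$ and the claim is immediate. Let $d\ge3$. Since $M_u\le1\le\int F$, the bound \eqref{dom} holds on all of $[0,s_0]$.

Set $Y(s,t):=\int_{B(s)}q_t*F$. For $s,t>0$ we have $Y_t=I(s)^2Y_{ss}$. Also $Y_{ss}<0$, because $q_t*F$ has negative radial derivative. We claim that
\begin{equation}\label{heatcomp}
M_{p_t*u}(s)\le Y(s,t)+\frac{s}{s_0}+\eps\quad\text{for all }s\in[0,s_0]\text{ and }t\ge0.
\end{equation}
Indeed, for $\eps_1>0$ consider $W:=Y+s/s_0+\eps+\eps_1(1+t)$. It strictly exceeds $M_{p_t*u}$ at $t=0$, at $s=0$ and at $s=s_0$. At a contact point, Lemma~\ref{le:contact} would give $W_t\le I^2W_{ss}$, whereas $W_t=I^2W_{ss}+\eps_1$. So there is no contact, and $\eps_1\searrow0$ gives \eqref{heatcomp}.

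Now let $|E|=s\le s_\delta$ and $\tau:=\delta^{1/2}$. For $t\le\tau$, we use \eqref{heatcomp} and $e(t)\ge-1$ to get
\[
\int_E(p_t*u-1)\le Y(s,t)+se(t)+\frac s{s_0}+\eps.
\]
For $t>\tau$, we use $p_t*u\le p_t(0)$, which holds since $p_t$ has positive Fourier coefficients. On $B_\delta$ we also have $q_t*F\ge q_t(0)e^{-\delta^2/t}\ge q_t(0)(1-\delta^2/t)$. Therefore
\[
\int_E(p_t*u-1)\le se(t)+sq_t(0)\le Y(s,t)+se(t)+\frac{s\delta^2q_t(0)}{t}.
\]
Multiply by $b_dt^{d/2-2}$ and integrate over $t>0$. By \eqref{subord} and \eqref{mheat},
\[
-\int_E\Delta(g*u)\le\int_{B(s)}HF+\m s+C\tau^{\frac d2-1}\Big(\frac s{s_0}+\eps\Big)+C\frac{\delta^2}{\tau^2}s.
\]
Since $\tau^{d/2-1}\le\delta^{1/4}$ and $\delta^2/\tau^2=\delta$, the lemma follows.
\end{proof}

For $\gamma,\delta,\lambda\in(0,1)$, our barriers are
\[
F_\lambda:=(1+\gamma|x|^2)\,U_\lambda\mathbf 1_{B_\delta},\qquad
W_\lambda(s):=\int_{B(s)}F_\lambda\quad\text{for }s\in[0,s_\delta].
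\]
The factor $1+\gamma|x|^2$ adds more mass than the truncation removes. As a result, the comparison involves only sets of small volume.

\begin{lemma}\label{le:barrier}
The functions $W_\lambda$ have the following properties.
\begin{enumerate}
\item[(a)] On $(0,s_\delta)$ we have $W_\lambda''<0$ and, with $C_2=C_2(d)$,
\[
I(s)^2W_\lambda''+2dW_\lambda'\int_{B(s)}HF_\lambda\le C_2\gamma sW_\lambda'.
\]
\item[(b)] For fixed $\gamma$ and $s\in(0,s_\delta]$, we have $W_\lambda(s)>1$ for all sufficiently small $\lambda$.
\item[(c)] $\lambda\partial_\lambda W_\lambda\ge-d\,sW_\lambda'$ on $(0,s_\delta)$.
\item[(d)] If $d\ge3$ and $\lambda$ is small depending only on $d$, then $\lambda\partial_\lambda W_\lambda\le-\frac12sW_\lambda'$ wherever $W_\lambda\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B(s)=B_r$. Then $W_\lambda'=F_\lambda(r)$ and
\[
I(s)^2W_\lambda''=\frac{ds}{r}F_\lambda'(r)\le-2d\,sW_\lambda'\Big(\frac{d}{\lambda^2+r^2}-\gamma\Big)<0.
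\]
By \eqref{EL} and the divergence theorem, $\int_{B_r}HU_\lambda=ds/(\lambda^2+r^2)$. Moreover, $\sup H(|x|^2U_\lambda)$ is independent of $\lambda$ by scaling. It is finite, because $|x|^2U_1$ is bounded and, for $d\ge3$, integrable. Thus
\[
\int_{B_r}HF_\lambda\le s\Big(\frac{d}{\lambda^2+r^2}+C\gamma\Big),
\]
and (a) follows.

For (b), write
\[
W_\lambda(s)-1=a_d\lambda^d\bigg(\gamma\int_{B_r}\frac{|x|^2\dd x}{(\lambda^2+|x|^2)^d}-\int_{\R^d\setminus B_r}\frac{\dd x}{(\lambda^2+|x|^2)^d}\bigg).
\]
As $\lambda\searrow0$, the second integral stays bounded. The first tends to infinity, since $|x|^{2-2d}$ is not integrable at the origin.

The identity $\lambda\partial_\lambda U_\lambda=-\nabla\cdot(xU_\lambda)$ gives
\[
\lambda\partial_\lambda W_\lambda=-d\,sW_\lambda'+2\gamma\int_{B_r}|x|^2U_\lambda,
\]
which proves (c). Since $d\ge3$ in (d), it suffices to show that $\gamma\int_{B_r}|x|^2U_\lambda\le\frac54sU_\lambda(r)$ when $W_\lambda(s)\le1$. Fix $A$ with $(1+A^{-2})^d\le5/4$. If $r\ge A\lambda$, then $W_\lambda(s)\le1$ implies
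\[
\gamma\int_{B_r}|x|^2U_\lambda\le\int_{\R^d\setminus B_r}U_\lambda\le a_d\lambda^dr^{-2d}s\le\tfrac54sU_\lambda(r).
\]
If $r\le A\lambda$, the left side is at most $A^2\lambda^2(1+A^2)^dsU_\lambda(r)$, which is enough for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
If $\m<0$, put $\eta:=d(2|\m|-\kappa)$. If $\m\ge0$, so that $d\ge3$, let $\eta>0$ be arbitrary. Choose $\gamma$ and $\delta$ with
\[
s_\delta\le s_0\quad\text{and}\quad C_2\gamma+2dC_1\delta^{1/4}\le\eta.
\]
Then choose $\lambda_*$ such that, for all $\lambda\le\lambda_*$, we have $W_\lambda(s_\delta)>1$ and Lemma~\ref{le:barrier}(d) applies when $d\ge3$. These choices do not depend on $u_0$.

Put $s_1:=\min\{s_\delta,1/\|u_0\|_{L^\infty}\}$. By Lemma~\ref{le:barrier}(b), there is $\lambda_0\le\lambda_*$ with $W_{\lambda_0}(s_1)>1$. Since $W_{\lambda_0}$ is increasing and concave,
\[
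W_{\lambda_0}(s)\ge\min\{s/s_1,1\}\ge M_{u_0}(s)\quad\text{for all }s\in[0,s_\delta].
\]
Define
\[
\lambda(t):=\begin{cases}\min\{\lambda_0e^{\kappa t},\lambda_*\},&\m<0,\\ \lambda_0e^{-(4d\m+2\eta)t},&\m\ge0,\end{cases}
\qquad W(s,t):=W_{\lambda(t)}(s).
\]
Parts (c) and (d) of Lemma~\ref{le:barrier} show that in both cases
\begin{equation}\label{Wt}
\partial_t^-W\ge(2d\m+\eta)sW_s\quad\text{wherever }W\le1.
\end{equation}

Fix $T<T_{\max}$, a number $K>2dC_1a_d\max_{[0,T]}\lambda^{-d}$, and $\eps>0$. We claim that
\begin{equation}\label{claim}
M_{u(\cdot,t)}(s)<W(s,t)+\eps e^{Kt}\quad\text{on }[0,s_\delta]\times[0,T].
\end{equation}
This holds at $t=0$, at $s=0$ and at $s=s_\delta$. Suppose that it fails, and take $(s,t)$ and $E$ from Lemma~\ref{le:contact}. Then $W(s,t)<\int_Eu\le1$, and $E=\{u>c\}$ with $c=W_s(s,t)\le a_d\lambda(t)^{-d}$. The Lipschitz field $(u-c)_+\nabla v$ has divergence of integral zero, so
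\[
\int_E\nabla\cdot(u\nabla v)=c\int_E\Delta v.
\]
We apply Lemma~\ref{le:nonlocal} with $F_{\lambda(t)}$ and $\eps e^{Kt}$ in place of $F$ and $\eps$, then Lemma~\ref{le:barrier}(a), and then \eqref{Wt}:
\begin{align*}
\partial_t^-W+K\eps e^{Kt}&\le\int_Eu_t=\int_E\Delta u-2dW_s\int_E\Delta v\\
&\le I(s)^2W_{ss}+2dW_s\Big(\int_{B(s)}HF_{\lambda(t)}+(\m+C_1\delta^{1/4})s+C_1\eps e^{Kt}\Big)\\
&\le(2d\m+\eta)sW_s+2dC_1W_s\,\eps e^{Kt}\\
&<\partial_t^-W+K\eps e^{Kt}.
\end{align*}
This contradiction proves \eqref{claim}. Let $\eps\searrow0$, divide by $s$, and let $s\searrow0$. We obtain
\[
\|u(\cdot,t)\|_{L^\infty}\le a_d\lambda(t)^{-d}\quad\text{for all }t<T_{\max}.
\]
Hence $T_{\max}=\infty$, and (i) holds with $C_*=a_d\lambda_*^{-d}$. Since $\eta$ is arbitrary when $\m\ge0$, (ii) holds as well.
\end{proof}

\section{Blow-up in infinite time}\label{sec:blow}

Throughout this section $\m>0$, and so $d\ge3$.

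\begin{proposition}\label{prop:blow}
Assertion \textup{(iii)} of Theorem~\ref{thm1} holds.
\end{proposition}

We identify $\T$ with the Voronoi cell of the origin, so that $|x|$ is the distance from $x$ to $0$. The distance between two points of $\T$ is written $|x-y|_\T$. Put $Q:=-D^2R(0)$, so that $\operatorname{tr}Q=\m$ and
\[
\nabla g(z)=-\frac{z}{|z|^2}-Qz+O(|z|^3)\quad\text{as }z\to0.
\]
Since $\nabla g$ is odd, every $\zeta\in C^\infty(\T)$ satisfies
\begin{equation}\label{weak}
\frac{\mathrm d}{\mathrm dt}\int_\T\zeta u=\iint\Phi_\zeta(x,y)u(x,t)u(y,t),
\end{equation}
with the bounded symmetric kernel
\[
\Phi_\zeta(x,y):=\tfrac12\big(\Delta\zeta(x)+\Delta\zeta(y)\big)+d\big(\nabla\zeta(x)-\nabla\zeta(y)\big)\cdot\nabla g(x-y).
\]
We choose a test function adapted to $L:=\Delta+2d\,\nabla g\cdot\nabla$, the generator of a particle attracted by a unit mass at the origin.

\begin{lemma}\label{le:phi}
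There are $K>0$, $\sigma\in(0,4\m]$ and $\varphi\in C^\infty(\T)$ such that $\varphi>0$ on $\T\setminus\{0\}$, $\varphi=|x|^2+K|x|^4$ near $0$, and
\begin{equation}\label{Lphi}
L\varphi+2d+\sigma\varphi\le0\quad\text{on }\T\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $L|x|^4=-4(d-2)|x|^2+O(|x|^4)$, there is a small $\rho$ with $L|x|^4<0$ for $0<|x|\le\rho$. Take a smooth concave function $\Psi$ on $[0,\infty)$ that is the identity near $0$, has $\Psi'>0$ on $[0,\rho^4)$, and is constant on $[\rho^4,\infty)$. Then $w_0:=\Psi(|x|^4)$ satisfies $Lw_0<0$ for $0<|x|<\rho$, and $Lw_0=0$ for $|x|\ge\rho$.

Next solve $L\tilde w=-1$ in $\T\setminus\overline{B_{\rho/4}}$ with zero boundary values. The solution is positive. Multiplying it by a cutoff, we get a smooth $w_1\ge0$ that vanishes on $B_{\rho/3}$ and satisfies $Lw_1=-1$ outside $B_{\rho/2}$. For small $\eps>0$, the function $w:=w_0+\eps w_1$ is positive away from $0$, equals $|x|^4$ near $0$, and satisfies $Lw\le-c|x|^2$ on $\T\setminus\{0\}$ for some $c>0$.

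Let $w_2\ge0$ be smooth and equal to $|x|^2$ near $0$. Then $L w_2+2d=O(|x|^2)$. For large $K$, the function $\varphi:=w_2+Kw$ satisfies $L\varphi+2d\le-|x|^2$. As $\varphi\le C|x|^2$, this gives \eqref{Lphi} for small $\sigma$.
\end{proof}

Put $\Phi:=\Phi_\varphi$. Then $2\Phi(x,0)=L\varphi(x)+2d$. Near $(0,0)$, a direct computation shows that $\Phi$ differs by a smooth function of order $|x|^4+|y|^4$ from
\[
\Phi_0(x,y):=-2d\,(x-y)\cdot Q(x-y)+K\bigg(4(|x|^2+|y|^2)-2d\,\frac{(|x|^2-|y|^2)^2}{|x-y|^2}\bigg).
\]
The function $\Phi_0$ is homogeneous of degree two and bounded by $C(|x|^2+|y|^2)$. We set $\Phi_0(0,0)=0$ and $U_0:=\delta_0$. Then
\begin{equation}\label{Phi0}
\iint\Phi_0\dd U_\lambda\dd U_\lambda=-4\m\int|x|^2\dd U_\lambda\quad\text{for all }\lambda\ge0.
\end{equation}
Indeed, the first term of $\Phi_0$ gives the right side, because $U_\lambda$ is radial. The coefficient of $K$ is the Euclidean kernel of the test function $|x|^4$, so it contributes $K$ times
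\[
\int\Big(\Delta|x|^4-2d\,\nabla|x|^4\cdot\nabla(\log|\cdot|*U_\lambda)\Big)U_\lambda.
\]
This vanishes by \eqref{EL} and an integration by parts, which is legitimate since $d\ge3$.

We also need the estimate
\begin{equation}\label{Xi}
|\Xi(x,y)|\le C|x||y|,\qquad\text{where }\Xi(x,y):=\Phi(x,y)-\Phi(x,0)-\Phi(0,y).
\end{equation}
By symmetry we may assume $|y|\le|x|$. If $|y|\ge|x|/2$, we use $|\Phi|\le C(|x|^2+|y|^2)$ for each term. If $|y|\le|x|/2$, we use $|\Phi(0,y)|\le C|y|^2$ and the bound $|\nabla_y\Phi|\le C|x|$ in this region. The latter follows from homogeneity when $x$ is small, and from smoothness off the diagonal otherwise.

The matrix $Q$ need not be positive definite, so concentration alone does not control the sign of its contribution. The free energy supplies the missing isotropy. Define
\[
J(u):=\min_{\xi\in\T}\int_\T\varphi(x-\xi)u(x)\dd x,\qquad \F_*:=\E_0-dR(0).
\]

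\begin{lemma}\label{le:compact}
Let $u_n\in\Pc$ satisfy $\ell_n^2:=J(u_n)=\int\varphi u_n\to0$ and $\limsup\F(u_n)\le\F_*$. Put $f_n(y):=\ell_n^du_n(\ell_ny)$ on the dilated Voronoi cell, and $f_n:=0$ elsewhere in $\R^d$. Then $f_n$ has bounded second moments, and a subsequence converges narrowly to $U_\lambda$ for some $\lambda\ge0$.
\end{lemma}

\begin{proof}
The second moments are bounded because $\varphi\ge c|x|^2$. Minimality gives $\int u_n\nabla\varphi=0$, and $|\nabla\varphi-2x|\le C|x|^2$. Hence $\int yf_n=O(\ell_n)$. Along a subsequence, $f_n$ therefore converges narrowly to a probability measure $\nu$ with mean zero. If $\nu$ is a Dirac mass, we are done, so assume that it is not. Put $S_n:=\int f_n\log_+f_n$.

\emph{Step 1: $\E(f_n)\ge\theta S_n-C$ for some $\theta>0$ and all large $n$.} This is an improved inequality of Aubin's type \cite{Au}. By Lemma~\ref{le:HLS}, a bounded, compactly supported $f\ge0$ of mass $m\le1$ satisfies
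\[
-d\iint\log|x-y|\,f(x)f(y)\le m\int f\log_+f+C.
\]
Choose a coordinate $x_i$ that is not $\nu$-almost everywhere constant. Put $\vartheta:=\frac\pi4+\frac12\arctan x_i$ and $\chi:=(\cos\vartheta,\sin\vartheta)$. Then $|\int\chi\dd\nu|<1$, so the vectors $\alpha_n:=\int\chi f_n$ satisfy $|\alpha_n|\le1-\theta$ for some $\theta>0$ and large $n$. Also $0\le1-\chi(x)\cdot\chi(y)\le|x-y|^2$, which implies
\[
-\log|x-y|\le-\chi(x)\cdot\chi(y)\log|x-y|+C.
\]
Applying the previous inequality to $\chi_1f_n$ and $\chi_2f_n$, we find
\[
-d\iint\log|x-y|\,f_n(x)f_n(y)\le\int(\alpha_n\cdot\chi)f_n\log_+f_n+C\le(1-\theta)S_n+C.
\]
The moment bound gives $\int f_n\log f_n\ge S_n-C$, and Step 1 follows.

\emph{Step 2: $\E(f_n)\le\F(u_n)+dR(0)+o(1)(1+S_n)$.} The function $g+\log|\cdot|_\T$ is continuous on $\T$, and $u_n\rightharpoonup\delta_0$. By dilation invariance of $\E$,
\[
\E(f_n)=\F(u_n)+dR(0)+o(1)+d\iint\log\frac{|x-y|}{|x-y|_\T}\,u_n(x)u_n(y),
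\]
where $|x-y|$ is the Euclidean distance in the cell. The logarithm vanishes if $x$ and $y$ both lie in a small fixed ball $B_\rho$, and the mass of $u_n$ outside $B_\rho$ is $O(\ell_n^2)$. The logarithm is always at most $C+|\log\ell_n|+\log_+(\ell_n/|x-y|_\T)$. Young's inequality $ab\le a\log_+a+e^b$, with $a=\ell_n^du_n(y)$, gives
\[
\sup_x\int_\T\log_+\frac{\ell_n}{|x-y|_\T}\,u_n(y)\dd y\le S_n+C.
\]
The double integral is thus at most $C\ell_n^2(1+|\log\ell_n|+S_n)$, which proves Step 2.

\emph{Step 3.} The two steps show that $S_n$ is bounded and that $\limsup\E(f_n)\le\E_0$. By the Dunford--Pettis theorem, $\nu$ has a density $f$, and $f_n\rightharpoonup f$ in $L^1$. Under the moment bound, the entropy is lower semicontinuous. The logarithmic energies converge, since the second moments control the region far from the origin, and Young's inequality gives
\[
\iint_{|x-y|<r}\log\frac1{|x-y|}\,f_n(x)f_n(y)\le S_n\sup_z\int_{|x-z|<r}f_n+Cr^{d-1},
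\]
which tends to zero with $r$, uniformly in $n$. Hence $\E(f)\le\E_0$. By Lemma~\ref{le:HLS}, and because $f$ has mean zero, $f=U_\lambda$ for some $\lambda>0$.
\end{proof}

\begin{lemma}\label{le:virial}
There is $\eta>0$ with the following property. If $u\in\Pc$ satisfies $J(u)<\eta$ and $\F(u)<\F_*+\eta$, and $\xi$ is a minimizer in the definition of $J(u)$, then
\[
\iint\Phi(x-\xi,y-\xi)u(x)u(y)\le-\frac\sigma2J(u).
\]
\end{lemma}

\begin{proof}
Otherwise, after translations, there is a sequence as in Lemma~\ref{le:compact} with $\iint\Phi u_nu_n>-\frac\sigma2\ell_n^2$ and $f_n\to U_\lambda$ narrowly. Write
\[
\ell_n^{-2}\iint\Phi u_nu_n+\sigma=\int\ell_n^{-2}(L\varphi+2d+\sigma\varphi)(\ell_nx)f_n(x)+\iint\ell_n^{-2}\Xi(\ell_nx,\ell_ny)f_n(x)f_n(y).
\]
In the first integral, the factor multiplying $f_n$ is nonpositive by \eqref{Lphi}. It converges locally uniformly to $2\Phi_0(x,0)+\sigma|x|^2$. So the upper limit of this integral is at most $\int(2\Phi_0(x,0)+\sigma|x|^2)\dd U_\lambda$.

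In the second integral, the kernel converges locally uniformly to $\Phi_0(x,y)-\Phi_0(x,0)-\Phi_0(0,y)$. This limit is continuous except on $\{x=y\ne0\}$, which is a null set for $U_\lambda\otimes U_\lambda$, also when $\lambda=0$. By \eqref{Xi} and the moment bound, the region $\max\{|x|,|y|\}>A$ contributes $O(1/A)$, uniformly in $n$. We may therefore pass to the limit.

Adding the two contributions and using \eqref{Phi0}, we obtain
\[
\limsup_{n\to\infty}\ell_n^{-2}\iint\Phi u_nu_n+\sigma\le(\sigma-4\m)\int|x|^2\dd U_\lambda\le0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blow}]
Let
\[
\mathcal O:=\{u_0\in\Pc:J(u_0)<\eta,\ \F(u_0)<\F_*+\eta\}.
\]
This set is open. To see that it is nonempty, multiply $U_\lambda$ by a fixed cutoff that equals $1$ near the origin and has small support, and normalize the mass. As $\lambda\searrow0$, these densities satisfy $J\to0$. They also satisfy $\F\to\F_*$, by dilation invariance of $\E$ and dominated convergence.

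Let $u_0\in\mathcal O$. The solution is global by Proposition~\ref{prop:upper}, and $\F(u)<\F_*+\eta$ at all times. Put $J(t):=J(u(\cdot,t))$, a continuous function, and let $\xi(t)$ be a corresponding minimizer. Apply \eqref{weak} to $\varphi(\cdot-\xi)$, with $\xi=\xi(t)$ frozen. By Lemma~\ref{le:virial}, the upper right Dini derivative of $J$ is at most $-\frac\sigma2J$ as long as $J<\eta$. Thus $J(t)\le\eta e^{-\sigma t/2}$, and so
\begin{equation}\label{moment}
\int_\T|x-\xi(t)|_\T^2\,u(x,t)\dd x\le Ce^{-\sigma t/2}\quad\text{for all }t\ge0.
\end{equation}
At least half of the mass lies in a ball of radius $Ce^{-\sigma t/4}$. Hence $\|u(\cdot,t)\|_{L^\infty}\ge ce^{d\sigma t/4}$.

It remains to show that $\xi(t)$ converges. Fix a small $\rho$ and a smooth map $\zeta:\T\to\R^d$ with $\zeta(x)=x$ on $B_{3\rho}$. Take $t_0$ large, and translate so that $\xi(t_0)=0$. Let $[t_0,t_1)$ be the maximal interval on which $\int_{B_\rho}u>1/2$. On this interval \eqref{moment} forces $\xi(t)\in B_{2\rho}$, so the mass outside $B_{3\rho}$ is $O(e^{-\sigma t/2})$. Each kernel $\Phi_{\zeta_i}$ vanishes on $B_{3\rho}\times B_{3\rho}$. By \eqref{weak} and \eqref{moment}, the vector $X(t):=\int\zeta u$ therefore satisfies
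\[
|X'(t)|\le Ce^{-\sigma t/2},\qquad |X(t)-\xi(t)|\le Ce^{-\sigma t/4}.
\]
It follows that $|\xi(t)|\le Ce^{-\sigma t_0/4}<\rho/2$, and hence $\int_{B_\rho}u\ge3/4$, on $[t_0,t_1)$. So $t_1=\infty$, and $X(t)$ and $\xi(t)$ converge to a common limit $p$. By \eqref{moment}, $u(\cdot,t)\rightharpoonup\delta_p$.
\end{proof}

\section{The sign of $\m$. Proofs of the main results}\label{sec:sign}

Let $d\ge3$ and $\Theta_\Lambda(y):=\sum_{n\in\Lambda}e^{-\pi y|n|^2}$. The substitution $y=1/(4\pi t)$ turns \eqref{mheat} into
\[
\m=(d-2)\pi\int_0^\infty\big(\Theta_\Lambda(y)-1-y^{-d/2}\big)\dd y.
\]
On $(0,1)$ we use the Poisson formula $\Theta_\Lambda(y)=y^{-d/2}\Theta_{\Lambda^*}(1/y)$, where $\Lambda^*$ is the dual lattice. This gives
\begin{equation}\label{theta}
\frac{\m}{(d-2)\pi}=-\frac d{d-2}+\int_1^\infty(\Theta_\Lambda-1)\dd y+\int_1^\infty(\Theta_{\Lambda^*}-1)y^{\frac d2-2}\dd y.
\end{equation}
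The right side is the classical formula for the continuation of $\pi^{-s}\Gamma(s)Z_\Lambda(s)$, evaluated at $s=1$. Thus $\m=(d-2)Z_\Lambda(1)$.

If $\Lambda$ contains a nonzero vector of length at most $1/3$, the first integral in \eqref{theta} is at least $18e^{-\pi/9}/\pi>3\ge d/(d-2)$. Hence $\m>0$ in this case.

It is well known that Epstein zeta functions can change sign on $(0,d/2)$ in high dimensions \cite{Te}. We need the exact transition at $s=1$ for cubic lattices.

\begin{lemma}\label{le:sign}
For $\Lambda=\Z^d$, we have $\m<0$ if $2\le d\le10$, and $\m>0$ if $d\ge11$.
\end{lemma}

\begin{proof}
The case $d=2$ was noted in Section~\ref{sec:pre}. For $d\ge3$, put $\theta(y):=\sum_{n\in\Z}e^{-\pi yn^2}$. By \eqref{theta}, $\m$ has the sign of $N_d-d/(d-2)$, where
\[
N_d:=\int_1^\infty(\theta(y)^d-1)(1+y^{\frac d2-2})\dd y.
\]
This difference increases with $d$. It therefore suffices to show that $N_{10}<5/4$ and $N_{11}>11/9$. Define
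\[
A(\alpha):=\int_1^\infty e^{-\alpha(y-1)}(1+y^3)\dd y=\frac2\alpha+\frac3{\alpha^2}+\frac6{\alpha^3}+\frac6{\alpha^4}.
\]
Then $1.195<A(\pi)<1.196$ and $0.422<A(2\pi)<0.423$. Also $0.0432<e^{-\pi}<0.04322$, so $\theta(1)<1.0865$ and $\theta(1)^{10}<2.2925$.

As a power series in $e^{-\pi y}$, the function $\theta^{10}-1$ has nonnegative coefficients and leading term $20e^{-\pi y}$. Hence, for $y\ge1$,
\[
\theta(y)^{10}-1\le ae^{-\pi(y-1)}+be^{-2\pi(y-1)},
\]
where $a=20e^{-\pi}<0.865$ and $b=\theta(1)^{10}-1-a<0.429$. Consequently
\[
N_{10}<0.865\cdot1.196+0.429\cdot0.423<1.22<\tfrac54.
\]
For $d=11$, we use $\theta^{11}-1\ge22e^{-\pi y}+220e^{-2\pi y}$ and $y^{7/2}\ge y^3$ to get
\[
N_{11}>22\cdot0.0432\cdot1.195+220\cdot0.0432^2\cdot0.422>1.3>\tfrac{11}9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Theorem~\ref{thm1} is the combination of Propositions~\ref{prop:upper} and~\ref{prop:blow}. Theorem~\ref{thm2} follows from it and Lemma~\ref{le:sign}.
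\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $\m=-2\pi$, the solution is bounded by Theorem~\ref{thm1}(i). By parabolic regularity, its orbit for $t\ge1$ is precompact in $C^2(\T)$. The $\omega$-limit set is invariant, so its elements are positive, and $\F$ is constant on it. By the dissipation identity, each element has the form $e^w/\int e^w$, where
\[
\Delta w+8\pi\bigg(\frac{e^w}{\int_\T e^w}-1\bigg)=0.
\]
Gu, Gui, Hu and Li \cite{GGHL} proved that on a flat torus of area one, this equation with a parameter $\rho\le\min\{8\pi,\lambda_1\}$ in place of $8\pi$ has only constant solutions. Hence $u(\cdot,t)\to1$ in $C^2(\T)$ if $\lambda_1\ge8\pi$.

On the square torus, $\lambda_1=4\pi^2>8\pi$ and $\beta=4<2\pi=\beta_s$. By \cite[Theorem~1]{CRS}, for $\beta<\beta_s$ a solution that comes sufficiently close to $1$ in $L^2$ converges to $1$ exponentially, together with all its derivatives. This completes the proof.
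\end{proof}

\end{document}
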